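# Preservation of Arbitrary Equations by Monads with Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical lifting of operations along a monoidal monad preserves linear equations, and usually little else. We show that monads with subtraction have other liftings which, once auxiliary operations are allowed, preserve almost everything. Every consistent finitary monad is a submonad of a finitary monad that distributes over signed probability distributions. A consistent countable theory has such an extension distributing over the abelian group monad if and only if it has a non-trivial model with a one-element subalgebra. Both results are cases of one theorem, which covers modules and affine spaces over any infinite ring, as well as non-monoidal monads such as that of rings. Among the multiset monads of infinite semirings, this behaviour characterises the rings. Sometimes no extension is needed: the monads of abelian groups and of signed distributions each distribute over themselves.

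## 1 Introduction

Two computational effects, modelled by monads $S$ and $T$, can be layered when there is a distributive law $ST\Rightarrow TS$. In algebraic terms, every $S$-algebra $A$ has to induce an $S$-algebra $TA$. The operations of $A$ must be lifted to $TA$, and its equations must survive. In Beck's original example [5], a monoid $A$ induces a monoid structure on the free abelian group over $A$. Which other equations can be carried over to this group? Could it be made into a lattice, or into a group in a second way?

When $T$ is monoidal there is a canonical lifting, and it is very selective. It preserves linear equations [15], and for the powerset Gautam showed that it preserves no other non-trivial ones [10]. Parlant, Rot, Silva and Westerbaan [16] proved that preserving an equation such as $x\cdot y=y$ forces $T$ to be affine, and that preserving $x\cdot x=x$ forces it to be relevant. The abelian group monad is neither. Their paper ends by asking what non-canonical liftings can preserve. The known no-go theorems [14, 19, 21] suggest that the answer is again very little.

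We show that for monads with subtraction the opposite is true, provided that the lifting may use auxiliary operations. These operations are lifted too. The outcome is therefore a distributive law in Beck's sense, with $T$ unchanged and every equation of $S$ retained.

After the preliminaries (Section 2), we make the following contributions.

1. We give explicit distributive laws of the abelian group monad, and of every module or affine space monad, over itself (Section 3).
2. Our main result, Theorem 7, determines which theories have a conservative extension that distributes over a monad with subtraction, under mild cardinality assumptions. Apart from one obstruction visible on the one-element algebra, all of them do. The proof occupies Sections 4 and 5.
3. We show that subtraction is essential: an infinite semiring has a multiset monad with this property if and only if it is a ring (Section 6).

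| Outer monad $T$ | Consistent theories with an extension distributing over $T$ |
|---|---|
| Signed distributions; affine spaces over an infinite ring | All |
| Abelian groups; modules over an infinite ring; rings; Lie rings | Among countable theories, exactly those with a non-trivial model that has a one-element subalgebra |
| Powerset; distributions; multisets over a semiring that is not a ring | None that has a majority term |

## 2 Preliminaries

We work over $\mathbf{Set}$, with the axiom of choice.

**Monads and theories.** A finitary monad $S$ is the same as an algebraic theory, with $Sn$ the set of terms in $n$ variables up to provable equality. It is *consistent* if it has a *non-trivial* algebra, that is, one with at least two elements. It is a *submonad* of $S'$ if there is an injective monad morphism $S\to S'$. This says that $S'$ adds operations and equations to $S$ without proving new equations between the old terms. A monad $T$ is *affine* if $T1$ is a singleton. The symbols $\eta$ and $\mu$ always refer to $T$.

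**Example 1.** For a semiring $R$, the *multiset monad* $\mathbf M_R$ sends $X$ to the set of finite formal sums $\sum r_i[x_i]$. The sums with $\sum r_i=1$ form an affine submonad $\mathbf D_R$. Thus $\mathbf M_{\mathbb Z}$ is the abelian group monad, $\mathscr D=\mathbf D_{\mathbb R_{\ge0}}$ is the distribution monad, and $\mathbf D_{\mathbb R}$ is the monad of *signed distributions* [13]. We write $\mathscr P$ for the powerset monad.

**Distributive laws.** We say that $S$ *distributes over* $T$ if there is a distributive law $ST\Rightarrow TS$. By Beck's theorem [5], such laws correspond to *liftings*. A lifting assigns to each $S$-algebra $A$ an $S$-algebra structure on $TA$, so that $\eta_A$, $\mu_A$, and $Th$ for every homomorphism $h$, are homomorphisms. In that case $TS$ is a monad, with monad morphisms from $S$ and from $T$.

**Pointed sets.** Base points are written $0$, and abelian groups are pointed by their zero. We put $\underline n=\{0,\dots,n\}$ and identify $P^n$ with the set of pointed maps $\underline n\to P$. By $P^{(\omega)}$ we mean the sequences in $P$ with finitely many non-zero entries.

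The group $\mathbb Z\langle P\rangle$ is the abelian group with generators $[p]$, for $p\in P$, and the single relation $[0]=0$. For an abelian group $G$ we put $G\langle P\rangle=G\otimes\mathbb Z\langle P\rangle$, and abbreviate $g\otimes[p]$ to $g\otimes p$.

A functor $F$ into pointed sets is a *retract* of $F'$ if there are natural pointed maps $F\to F'\to F$ composing to the identity. The second map is a *retraction* of the first. These maps need not be additive, even when both functors take values in abelian groups.

## 3 Preserving Equations by Non-Canonical Liftings

We begin with a class of theories for which a lifting can be written down directly.

**Theorem 2.** *Let $R$ be a ring and let $T$ be $\mathbf M_R$ or $\mathbf D_R$. If there are monad morphisms $T\to S$ and $S\to\mathbf M_R$, then $S$ distributes over $T$. In particular, $T$ distributes over itself.*

*Proof.* The first morphism gives each $S$-algebra $A$ a $T$-algebra structure $TA\to A$, written $u\mapsto\bar u$. The second makes every $R$-module an $S$-algebra and every linear map a homomorphism.

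Let $NA$ be the submodule of $\mathbf M_RA$ spanned by the elements $u-[\bar u]$ with $u\in TA$. If $k\in NA$ and $a\in A$, then $k+[a]$ lies in $TA$ and evaluates to $a$, because evaluation is a $T$-homomorphism. Hence
$$NA\times A\to TA,\qquad (k,a)\mapsto k+[a]$$
is a natural bijection, with inverse $u\mapsto(u-[\bar u],\bar u)$. Give $TA$ the product $S$-algebra structure. Then each $Th$ is a homomorphism, and so is $\eta$, which is $a\mapsto(0,a)$.

Evaluation $TA\to A$ is now an $S$-homomorphism, so it preserves the induced $T$-structures. Consequently, for $U\in TTA$, the elements $\bar U$ and $\mu U$ of $TA$ have the same value in $A$, and their difference lies in $NA$. Thus the linear extension of $\mu$ maps $N(TA)$ into $NA$. In coordinates, $\mu$ is the map
$$N(TA)\times NA\times A\to NA\times A,\qquad (K,k,a)\mapsto(\mu K+k,\ a).$$
Its first component is linear in $(K,k)$, so it is a homomorphism. ∎

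**Example 3.** For an abelian group $(A,\oplus)$, the lifted addition on $\mathbf M_{\mathbb Z}A$ is
$$u\oplus v=u+v-[\bar u]-[\bar v]+[\bar u\oplus\bar v].$$
This lifting preserves $x\ominus x=0$, which both duplicates and drops a variable.

**Adding operations.** Other theories have too few terms to support a lifting.

**Example 4.** The semilattice monad does not distribute over $\mathbf M_{\mathbb Z}$. In the composite theory, the terms in $x$ would be the pairwise distinct multiples $nx$. Substituting $-x$ in $x\vee(-x)=nx$ gives $n=0$. Therefore $x\vee0=x\vee x\vee(-x)=0$. We would also have $(-x)\vee y=px+qy+r(x\vee y)$ for some integers $p,q,r$. Setting $y=0$ and $x=0$ in turn gives $p=q=0$. Setting $y=-x$ then gives $-x=0$, a contradiction.

This argument depends on the absence of further operations. The next definition isolates the obstructions caused by the equations themselves.

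**Definition 5.** A monad $T$ *preserves $S$ up to extension* if $S$ is a submonad of a finitary monad that distributes over $T$.

**Definition 6.** A *subtraction* in a finitary monad $T$ is a ternary term $x-y+z$ with the following property. For each element $0$ of a $T$-algebra, $x+z:=x-0+z$ is an abelian group structure with zero $0$, in which the term has its usual meaning.

Let $V\subseteq T2$ be the set of idempotent binary terms. We call $T$ *subtractive* if it has a subtraction, $V$ is infinite, and $|Tn|\le|V|$ for all finite $n$.

For an infinite ring $R$, both $\mathbf M_R$ and $\mathbf D_R$ are subtractive, with $V=\{rx+(1-r)y\mid r\in R\}$. So are the monads of rings, commutative rings and Lie rings. We do not assume that $T$ is monoidal.

**Theorem 7.** *Let $T$ be subtractive and let $S$ be a consistent finitary monad.*

1. *If $T$ is affine, then $T$ preserves $S$ up to extension.*
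2. *Suppose that $T1$ is infinite and that $S$ is presented with at most $|T1|$ operation symbols. Then $T$ preserves $S$ up to extension if and only if $S$ has a non-trivial algebra with a one-element subalgebra.*

The condition in the second item is necessary, because a lifting makes $T1$ an $S$-algebra in which the image of $\eta_1$ is a subalgebra. The next two sections prove the rest.

**Example 8.** Finite non-determinism, probabilistic choice and Boolean algebras each embed in a monad that distributes over signed distributions. Groups, semilattices and lattices each embed in a monad that distributes over $\mathbf M_{\mathbb Z}$, whereas Boolean algebras and unital rings do not.

## 4 Rich Monads and Codes

Our strategy is to adjoin the elements of $TA$ freely to $A$, and to store the resulting terms back inside $TA$. This section provides the natural encodings that are needed. Its statements are proved in Appendix A.

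Fix a subtractive monad $T$ such that $C:=T1$ is a singleton or infinite. For a pointed set $P$, we regard $TP$ as an abelian group with zero $\eta(0)$. In particular $C=T\underline0$ is a group, and $V$ is a subgroup of $T\underline1$. It contains $v:=\eta(1)$, which is non-zero because $T$ is consistent.

**Pointwise maps.** A formal sum of elements of a semilattice can be treated as a function.

**Lemma 9.** *Let $L$ be a meet-semilattice with least element $0$. If $L$ is finite, then*
$$G\langle L\rangle\to G^{L\setminus\{0\}},\qquad \textstyle\sum_l g_l\otimes l\ \mapsto\ \bigl(p\mapsto\sum_{l\ge p}g_l\bigr)$$
*is an isomorphism. Applying a pointed map $f:G\to G'$ to the values of these functions defines, for arbitrary $L$, a pointed map $f\langle L\rangle:G\langle L\rangle\to G'\langle L\rangle$. It is natural in $L$, functorial in $f$, equal to $f\otimes\mathrm{id}$ for additive $f$, and sends $g\otimes l$ to $f(g)\otimes l$.*

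We say that $f$ is applied *pointwise*. The same goes for maps of several arguments. Finitely many elements of $G\langle L\rangle$ always come from a finite subsemilattice, so identities can be checked on values. For a pointed subset $Q\subseteq G$, we write $Q\langle L\rangle$ for the elements whose values lie in $Q$.

**Definition 10.** The *standard switch* on a pointed set is the ternary operation given by $e_{ab}(x)=x$ if $a=b$, and $e_{ab}(x)=0$ otherwise. A *switch algebra* is a pointed set with a ternary operation that satisfies all equations common to the standard switches.

In a switch algebra $A$, the $e_{ab}$ are commuting pointed maps with $e_{aa}=\mathrm{id}$, $e_{ab}=e_{ba}$ and $e_{ab}(a)=e_{ab}(b)$. Each $A^n$ is a semilattice with least element $0$ under
$$\bar a\wedge\bar b=e_{a_1b_1}\circ\dots\circ e_{a_nb_n}\circ\bar a .$$
All of these facts are equations, and they are evident for standard switches.

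Let $H$ be a functor from pointed sets to abelian groups. Let $z_i:\underline n\to\underline n$ send $i$ to $0$ and fix the other elements. The $n$-th *cross-effect* of $H$ is
$$E_n=\{m\in H\underline n\mid H(z_i)(m)=0\text{ for }1\le i\le n\}.$$
The symmetric group $\mathfrak S_n$ acts on it.

**Lemma 11.** *Let $H$ be finitary. For switch algebras $A$ there is a decomposition*
$$HA\cong H\underline0\ \oplus\ E_1\langle A\rangle\ \oplus\ \bigoplus_{n\ge2}H_nA,$$
*natural in $A$ and $H$, in which $H(a)(m)$ corresponds to $m\otimes a$ for $m\in E_1$ and $a\in A$.*

*Any $\mathfrak S_n$-equivariant semilattice operation on $E_n$ makes $H_nA$ a retract of $E_n\langle A^n\rangle$. This is natural in $A$ and in those transformations of $H$ that preserve the operation.*

Such an operation always exists: take the meet of the standard switch on $E_n$. For $H=T$ we have $E_1=V$, and so
$$TA\cong C\times V\langle A\rangle\times T'A,\qquad \eta(a)=(0,\ v\otimes a,\ 0),\tag{1}$$
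where $T'A$ collects the remaining summands. The retract $ZA:=C\times V\langle A\rangle$ of $TA$ will be our space of codes.

**Rich monads.** Suppose that $S$ has a constant $0$. For an $S$-algebra $A$ and a pointed set $P$, let $A[P]$ be the $S$-algebra obtained from $A$ by freely adjoining elements $\gamma(p)$, for $p\in P$, subject to $\gamma(0)=0$.

**Definition 12.** A finitary monad $S$ is *rich* if the following hold.

- **(R1)** It has terms $\oplus,\ominus,0,e$ that make every algebra $A$ an abelian group and a switch algebra, and a binary term that gives a pointed bijection $A^2\to A$.
- **(R2)** For each $m\ge1$, the functor $A\mapsto A[\underline m]$ is a retract of $A\mapsto C\times A^{(\omega)}$.
- **(R3)** Either $C=0$ and there is a constant $1$ with $e_{01}(x)=0$, or there is a natural pointed map $A[\underline1]\to\{0,1\}$ that sends $\gamma(1)$ to $1$.

**Proposition 13.** *Let $S$ be as in Theorem 7(1), or as in Theorem 7(2) with a non-trivial algebra that has a one-element subalgebra. Then $S$ is a submonad of a rich monad.*

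From now until the end of Section 5, $S$ is rich. We consider functors of a variable $A$, which ranges over $S$-algebras, possibly with further structure. Such a functor is *codable* if it is a retract of $Z$. We often omit the argument $A$.

**Lemma 14.** *Let $F$ be codable, and let $B$ be a functor into $S$-algebras whose underlying functor into pointed sets is codable.*

1. *$T$ is codable, and $\eta:A\to TA$ has a retraction.*
2. *$\mathbb Z\langle F\rangle$ is codable.*
3. *$B[F]$ is codable.*
4. *$\gamma:F\to A[F]$ has a retraction.*

Finally, $TA$ has room for infinitely many successive codes, and a code can be read back even after an unknown element $\eta(a)$ has been added.

**Lemma 15.** *There are subfunctors $X_1\subseteq X_2\subseteq\cdots$ with union $T$, such that $\eta(A)\subseteq X_1A$, and natural pointed maps*
$$\mathsf{put}_n:X_n\times Z\to T,\qquad \mathsf{get}_n:T\to Z,\qquad \mathsf{clr}_n:T\to X_n,$$
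*such that for all $x\in X_nA$, $z\in ZA$ and $a\in A$,*
$$\begin{aligned}
\mathsf{put}_n(x,0)&=x, & \mathsf{put}_n(x,z)+\eta(a)&\in X_{n+1}A,\\
\mathsf{clr}_n(\mathsf{put}_n(x,z))&=x, & \mathsf{get}_n(\mathsf{put}_n(x,z)+\eta(a))&=z.
\end{aligned}$$

In particular each $X_n$ is a retract of $T$, and so is codable.

## 5 Subtractive Monads and Arbitrary Equations

We construct a chain of injections
$$A=Y_0\xrightarrow{\ \beta_0\ }X_1\xrightarrow{\ \alpha_1\ }Y_1\xrightarrow{\ \beta_1\ }X_2\xrightarrow{\ \alpha_2\ }Y_2\longrightarrow\cdots$$
in which the $Y_n$ are $S$-algebras. Its colimit is then both $TA$ and an $S$-algebra. The difficulty is to make $\mu$ a homomorphism. For this purpose, the formula for $\beta_n$ contains a new operation $g_n$ as a summand, and subtraction will let us solve for it.

Two group structures are in play. The symbols $\oplus,\ominus$ come from $S$, and $+,-$ come from $T$ or from $\mathbb Z\langle-\rangle$.

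By induction on $n$ we define a finitary variety $\mathcal C_n$ of $S$-algebras with further operations, and the following data on it:

- a functor $Y_n$ into $S$-algebras, with a natural homomorphism $k_n:Y_nA\to A$;
- natural pointed maps $\beta_n:Y_n\to X_{n+1}$ and $s_n:T\to Y_n$ with $s_n\beta_n=\mathrm{id}$.

The second item implies that $Y_n$ is codable. To start, let $\mathcal C_0$ consist of all $S$-algebras. Put $Y_0A=A$, $k_0=\mathrm{id}$ and $\beta_0=\eta$, and take $s_0$ from Lemma 14(1).

**Adjoining elements.** Let $n\ge1$ and $A\in\mathcal C_{n-1}$. Define $Y_n$ as the universal $S$-algebra equipped with a homomorphism $j_n:Y_{n-1}\to Y_n$ and a function $\alpha_n:X_n\to Y_n$ such that
$$\alpha_n\beta_{n-1}=j_n.\tag{2}$$
The map $\alpha_n$ is pointed, and its image generates $Y_n$.

**Lemma 16.** *On $\mathcal C_{n-1}$, the functor $Y_n$ is codable, there is a natural homomorphism $k_n:Y_nA\to A$, and $\alpha_n$ has a retraction $r_n$.*

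*Proof.* Write $\beta$ and $s$ for $\beta_{n-1}$ and $s_{n-1}$. Let $\sigma:Y_n\to Y_{n-1}[X_n]$ be the homomorphism that restricts to the canonical map on $Y_{n-1}$ and satisfies
$$\sigma\alpha_n(x)=s(x)\oplus\gamma(x)\ominus\gamma\beta s(x).$$
This respects (2), since for $x=\beta(y)$ the right-hand side is $y$. Let $\tau:Y_{n-1}[X_n]\to Y_n$ be the homomorphism that extends $j_n$ and satisfies $\tau\gamma=\alpha_n$. By (2) we have $\tau\sigma\alpha_n=\alpha_n$, so $\tau\sigma=\mathrm{id}$. Hence $Y_n$ is codable by Lemma 14(3).

Let $\kappa:Y_n\to Y_{n-1}$ be $\sigma$ followed by the homomorphism that fixes $Y_{n-1}$ and sends every $\gamma(x)$ to $0$. Then $\kappa\alpha_n(x)=s(x)$. Put $k_n=k_{n-1}\kappa$.

The homomorphism $k_{n-1}$ and Lemma 14(4) give a map $\rho:Y_{n-1}[X_n]\to A[X_n]\to X_n$ with $\rho\gamma=\mathrm{id}$. Define
$$r_n(y)=\rho\bigl(\sigma(y)\ominus\kappa(y)\oplus\gamma\beta\kappa(y)\bigr).$$
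Then $r_n\alpha_n(x)=\rho\gamma(x)=x$. ∎

**Storing terms.** An object of $\mathcal C_n$ is an object $A$ of $\mathcal C_{n-1}$ together with a function
$$g_n:Y_nA\to A\qquad\text{such that}\qquad g_n\alpha_n=0 .$$
Morphisms are the morphisms of $\mathcal C_{n-1}$ that commute with $g_n$.

**Lemma 17.** *$\mathcal C_n$ is obtained from $\mathcal C_{n-1}$ by adding finitary operations and equations.*

*Proof.* Being codable, $Y_n$ is a retract of $T$, say by $\iota:Y_n\to T$ and $\delta:T\to Y_n$. Through $\tilde g=g_n\delta$, giving $g_n$ amounts to giving a function $\tilde g:TA\to A$ with
$$\tilde g\circ\iota\delta=\tilde g\qquad\text{and}\qquad\tilde g\circ\iota\alpha_n\mathsf{clr}_n=0.$$
A morphism of $\mathcal C_{n-1}$ commutes with $g_n$ exactly when it commutes with $\tilde g$.

As $T$ is finitary, a function $\tilde g:TA\to A$ is a family of operations $\tilde g_t:A^m\to A$, indexed by $t\in Tm$, subject to the equations $\tilde g_{Tf(t)}(\bar a)=\tilde g_t(\bar a\circ f)$ for maps $f$ of finite sets. A natural map $T\to T$ on $\mathcal C_{n-1}$ sends $t(\bar a)$ to $t'(u_1(\bar a),\dots,u_l(\bar a))$, where $t'\in Tl$ and the $\mathcal C_{n-1}$-terms $u_i$ depend only on $t$. This is seen by evaluating it on the generators of a free algebra. The two displayed conditions are therefore sets of equations. ∎

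By Lemmas 16 and 14(2), there are natural pointed maps $c_n:\mathbb Z\langle Y_n\rangle\to Z$ and $d_n:Z\to\mathbb Z\langle Y_n\rangle$ with $d_nc_n=\mathrm{id}$. Define
$$b_n(y)=\mathsf{put}_n\bigl(r_n(y),\ c_n([y]-[\alpha_nr_n(y)])\bigr),\qquad \beta_n(y)=b_n(y)+\eta g_n(y).\tag{3}$$
By Lemma 15, $\beta_n$ takes values in $X_{n+1}$, and
$$b_n\alpha_n(x)=\beta_n\alpha_n(x)=x.\tag{4}$$
The map $\beta_n$ is natural on $\mathcal C_n$. It matters below that $Y_n$, $\alpha_n$ and $b_n$ are already defined and natural on $\mathcal C_{n-1}$.

**Lemma 18.** *On $\mathcal C_n$, the map $\beta_n:Y_n\to T$ has a retraction $s_n$.*

*Proof.* Define additive maps $\Sigma:\mathbb Z\langle Y_n\rangle\to(Y_n,\oplus)$ and $\Gamma:\mathbb Z\langle Y_n\rangle\to(TA,+)$ by $\Sigma[y]=y$ and $\Gamma[y]=\eta g_n(y)$. The latter is well defined because $g_n(0)=g_n\alpha_n(0)=0$. For $u\in TA$, put $\zeta=d_n\mathsf{get}_n(u)$ and
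$$s_n(u)=\Sigma\zeta\oplus\alpha_n\mathsf{clr}_n(u-\Gamma\zeta).$$

Suppose that $u=\beta_n(y)$. Lemma 15 gives $\zeta=[y]-[\alpha_nr_n(y)]$. Since $g_n\alpha_n=0$, we get $\Gamma\zeta=\eta g_n(y)$. Thus $u-\Gamma\zeta=b_n(y)$, which $\mathsf{clr}_n$ sends to $r_n(y)$. Hence $s_n(u)=y\ominus\alpha_nr_n(y)\oplus\alpha_nr_n(y)=y$. ∎

This completes the induction. Let $\mathcal C$ be the variety with the operations and equations of all the $\mathcal C_n$, and let $S'$ be its finitary monad.

**Lifting the old operations.** Let $A\in\mathcal C$. By (2) and (4), we have $\beta_nj_n=\beta_{n-1}$, and the image of $\beta_n$ contains $X_n$. So $TA$ is the increasing union of the images of the injections $\beta_n$. It therefore has a unique $S$-algebra structure for which all $\beta_n$ are homomorphisms.

In particular $\eta=\beta_0$ is an $S$-homomorphism. So is $Th$ for each morphism $h$ of $\mathcal C$, since $Th\circ\beta_n=\beta_n\circ Y_nh$.

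**Lifting the new operations.** The next lemma assumes no compatibility between its two structures.

**Lemma 19.** *Let $W$ be an $S$-algebra, and let $\varepsilon:TW\to W$ be a $T$-algebra structure on the same set. There are operations $g_n$ that make $W$ an object of $\mathcal C$ and $\varepsilon$ an $S$-homomorphism. They are preserved by every map that is a homomorphism for both $S$ and $T$.*

*Proof.* Give $W$ the group structure $+$ determined by the subtraction of $T$ and the constant $0$ of $S$. Then $\varepsilon$ is additive. We choose the $g_n$ inductively so that each $\varepsilon\beta_n$ is an $S$-homomorphism. For $n=0$ this map is the identity.

Suppose that $W$ has been made an object of $\mathcal C_{n-1}$, with $\varepsilon\beta_{n-1}$ a homomorphism. The universal property of $Y_n$ gives a unique homomorphism $\pi_n:Y_nW\to W$ with $\pi_n\alpha_n(x)=\varepsilon(x)$. Put
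$$g_n=\pi_n-\varepsilon b_n.\tag{5}$$
Then $g_n\alpha_n=0$ by (4), and $\varepsilon\beta_n=\varepsilon b_n+g_n=\pi_n$ by (3). This completes the induction. As all $\varepsilon\beta_n$ are homomorphisms, so is $\varepsilon$.

Let $h$ be a homomorphism for both $S$ and $T$ that preserves $g_1,\dots,g_{n-1}$. Then $h$ commutes with $\varepsilon b_n$. The homomorphisms $h\pi_n$ and $\pi_n\circ Y_nh$ agree on the image of $\alpha_n$, so they are equal. Since $h$ is additive, it preserves $g_n$ by (5). ∎

*Proof of Theorem 7.* By Proposition 13 we may assume that $S$ is rich. Every $S$-algebra underlies an object of $\mathcal C$, as we may take all $g_n$ to be $0$. Applied to the free algebra $SX$, this gives a left inverse of $SX\to S'X$. So $S$ is a submonad of $S'$.

For $A\in\mathcal C$, make $TA$ an object of $\mathcal C$ by applying Lemma 19 to its $S$-structure and to $\varepsilon=\mu_A$. That lemma says that $\mu_A$ is an $S$-homomorphism. Thus $\mu_A$ and all maps $Th$ are homomorphisms for both $S$ and $T$. By the last part of the lemma they are morphisms of $\mathcal C$.

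It remains to show that $\eta:A\to TA$ preserves each $g_n$. Suppose that $\eta$ is a morphism of $\mathcal C_{n-1}$, so that $Y_n\eta$ is defined. For $x\in X_nA$ we have
$$\pi_n(Y_n\eta(\alpha_nx))=\pi_n\alpha_n(T\eta(x))=\mu(T\eta(x))=x=\beta_n(\alpha_nx).$$
The homomorphisms $\pi_n\circ Y_n\eta$ and $\beta_n$ from $Y_nA$ to $TA$ thus agree on generators, and so are equal. By (5), naturality of $b_n$, and (3),
$$g_n(Y_n\eta(y))=\beta_n(y)-\mu(T\eta(b_n(y)))=\beta_n(y)-b_n(y)=\eta(g_n(y)).$$
Hence $\eta$ is a morphism of $\mathcal C_n$, and by induction of $\mathcal C$. We have lifted $T$ to $\mathcal C$, so $S'$ distributes over $T$. ∎

## 6 Positive Monads and Majority Equations

Without subtraction, some equations cannot be preserved whatever operations are added. A *majority term* is a ternary term with $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. Lattices have one, namely $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$.

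**Proposition 20.** *Let $T$ be $\mathscr P$, $\mathscr D$, or $\mathbf M_R$ for a semiring $R$ that is not a ring. No consistent monad with a majority term distributes over $T$.*

*Proof.* Consider $\mathbf M_R$ first. Let $\operatorname{supp}(u)$ be the set of points whose coefficient in $u$ has no additive inverse. A finite sum in $R$ has an additive inverse exactly when each summand does, so $\operatorname{supp}(Tf(u))=f(\operatorname{supp}(u))$. Since $R$ is not a ring, $1$ has no additive inverse.

Suppose that a lifting exists, and take an algebra $B$ with elements $a\ne b$. In $T(B^3)$, put
$$u_1=[abb]+[baa],\qquad u_2=[bab]+[aba],\qquad u_3=[bba]+[aab],$$
and let $w=m(u_1,u_2,u_3)$. For $i<j$, let $p_{ij}:B^3\to B^2$ be the projection. The homomorphism $Tp_{ij}$ sends both $u_i$ and $u_j$ to $[ab]+[ba]$, and therefore sends $w$ there too. So $\operatorname{supp}(w)$ is non-empty, and each of its elements is a triple of pairwise distinct members of $\{a,b\}$. This is impossible.

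For $\mathscr P$ and $\mathscr D$, use the ordinary support, with two-element sets and uniform distributions respectively. ∎

**Theorem 21.** *For an infinite semiring $R$, the following are equivalent.*

1. *$R$ is a ring.*
2. *$\mathbf M_R$ preserves, up to extension, every countable theory that has a non-trivial model with a one-element subalgebra.*
3. *$\mathbf M_R$ preserves the theory of lattices up to extension.*

*Proof.* The first item implies the second by Theorem 7(2), and the third is an instance of the second. An extension of the lattice monad is consistent and has a majority term, so the third implies the first by Proposition 20. ∎

## 7 Related work

The study of equations preserved by canonical liftings runs from Gautam [10] through Manes and Mulry [15] and Dahlqvist, Parlant and Silva [7] to Parlant, Rot, Silva and Westerbaan [16]. Fujii, Tsai, Montacute and Hasuo [9] have recently unified the sufficient conditions. When these conditions fail, the remedy in [7, 9, 19] is to discard equations of $S$. Weak distributive laws [12] discard an axiom of the law instead. Theorem 7 keeps both, at the price of extra operations.

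On the negative side, Zwart and Marsden [21] generalise Plotkin's counterexample [19]. Their generalisations restrict the variables that may occur in equal terms, in a way that excludes the law $x-y+y=x$. They also confirm Beck's conjecture that abelian groups do not distribute over lists, where the abelian group monad is the inner one. Goncharov, Hofmann, Nora, Schröder and Wild [11] show that an accessible functor has at most one distributive law over $\mathscr P$. We know of no earlier construction of laws for arbitrary equations over a monad that is not relevant, nor of an earlier occurrence of the laws in Theorem 2.

Several ingredients of our proof are classical.

- The isomorphism in Lemma 9 is that of Solomon's Möbius algebra [18].
- Cross-effects are due to Eilenberg and Mac Lane [8]. Pirashvili [17] treats the decomposition of functors on pointed sets, and the correction in Lemma 11 is modelled on Dold–Kan normalisation.
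- Switches are a pointed form of the switching terms of discriminator varieties [6], and Proposition 13 uses the familiar device of choosing least parameters in a well-order.
- Alternating chains also appear in the construction of coproducts of monads [2].
- Our starting intuition was Abramsky and Brandenburger's theorem that compatible marginals can be glued by a signed measure [1]. Proposition 20 combines the standard failure of such gluing for positive measures [20] with the majority argument of Baker and Pixley [4].

## 8 Conclusions and Future work

Up to extension of the signature, we have determined the equations that can be preserved by signed distributions, and the countable sets of equations that can be preserved by abelian groups and their relatives. In particular, no consistent set of equations by itself rules out a distributive law over signed distributions.

The extension that we construct has infinitely many operations and depends on choices. Example 4 shows that some extension is needed in general, and it would be useful to know when a finitely presented one exists. We have not classified the monads that distribute over $\mathbf M_{\mathbb Z}$ without extension. Theorem 7 also leaves open finite coefficient rings, where the proof of Lemma 15 does not apply, and monads with non-abelian subtraction, such as that of groups.

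## References

1. S. Abramsky and A. Brandenburger. The sheaf-theoretic structure of non-locality and contextuality. *New J. Phys.* 13:113036, 2011.
2. J. Adámek, S. Milius, N. Bowler and P. B. Levy. Coproducts of monads on Set. *LICS*, 2012.
3. J. Adámek, J. Rosický and E. M. Vitale. *Algebraic Theories*. Cambridge University Press, 2011.
4. K. A. Baker and A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Math. Z.* 143:165–174, 1975.
5. J. Beck. Distributive laws. *Lecture Notes in Mathematics* 80:119–140, 1969.
6. S. Burris and H. P. Sankappanavar. *A Course in Universal Algebra*. Springer, 1981.
7. F. Dahlqvist, L. Parlant and A. Silva. Layer by layer – combining monads. *ICTAC*, 2018.
8. S. Eilenberg and S. Mac Lane. On the groups $H(\Pi,n)$, II. *Ann. of Math.* 60:49–139, 1954.
9. S. Fujii, Y. C. Tsai, Y. Montacute and I. Hasuo. Monads and distributive laws in substructural contexts. *LICS*, 2026. arXiv:2605.13533.
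10. N. D. Gautam. The validity of equations of complex algebras. *Arch. Math. Logik Grundlagenforsch.* 3:117–124, 1957.
11. S. Goncharov, D. Hofmann, P. Nora, L. Schröder and P. Wild. The only distributive law over the powerset monad is the one you know. arXiv:2602.13144, 2026.
12. A. Goy and D. Petrişan. Combining probabilistic and non-deterministic choice via weak distributive laws. *LICS*, 2020.
13. B. Jacobs and D. Stein. Overdrawing urns using categories of signed probabilities. arXiv:2312.12453, 2023.
14. B. Klin and J. Salamanca. Iterated covariant powerset is not a monad. *MFPS*, 2018.
15. E. Manes and P. Mulry. Monad compositions I: general constructions and recursive distributive laws. *Theory Appl. Categ.* 18:172–208, 2007.
16. L. Parlant, J. Rot, A. Silva and B. Westerbaan. Preservation of equations by monoidal monads. *MFCS*, 2020. arXiv:2001.06348.
17. T. Pirashvili. Dold–Kan type theorem for Γ-groups. *Math. Ann.* 318:277–298, 2000.
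18. L. Solomon. The Burnside algebra of a finite group. *J. Combin. Theory* 2:603–615, 1967.
19. D. Varacca and G. Winskel. Distributing probability over non-determinism. *Math. Structures Comput. Sci.* 16:87–113, 2006.
20. N. N. Vorob'ev. Consistent families of measures and their extensions. *Theory Probab. Appl.* 7:147–163, 1962.
21. M. Zwart and D. Marsden. No-go theorems for distributive laws. *Log. Methods Comput. Sci.* 18(1):13, 2022.

## A Details of Section 4

*Proof of Lemma 9.* Write $\hat u$ for the function associated with $u$. The map $u\mapsto\hat u$ is unitriangular with respect to the order of $L$, and so is an isomorphism.

Let $h:L\to L'$ be a map of finite semilattices that preserves $\wedge$ and $0$, and let $p'\ne0$. The set $\{l\mid h(l)\ge p'\}$ is upward closed, is closed under meets, and omits $0$. Either it is empty, or it has a least element $p\ne0$. Accordingly, either $\widehat{hu}(p')=0$ for all $u$, or $\widehat{hu}(p')=\hat u(p)$ for all $u$. In both cases $h$ commutes with applying a pointed map to values.

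Every semilattice is the directed union of its finite subsemilattices, so the construction and its naturality extend to all $L$. The remaining claims can be read off from values, since $g\otimes l$ has value $g$ at each $p\le l$ and value $0$ elsewhere. ∎

*Proof of Lemma 11.* We first decompose $HA$ using only the pointed set $A$. For finite $A$, the maps $H(z_a)$, where $z_a$ sends one element $a\ne0$ to $0$, are commuting idempotents. They split $HA$ as
$$HA=\bigoplus_{I}H(\bar a_I)(E_{|I|}).\tag{6}$$
Here $I$ ranges over the finite subsets of $A\setminus\{0\}$, and $\bar a_I$ enumerates $I$. The summand for $I$ is the image of $\prod_{a\in I}(1-H(z_a))\prod_{a\notin I}H(z_a)$. Each $H(\bar a_I)$ is injective, as $\bar a_I$ has a left inverse. Since $H$ is finitary, (6) holds for infinite $A$ too.

This decomposition is not natural for non-injective maps, and we use the switch to correct it. Let $n\ge1$. Call $\bar a:\underline n\to A$ *degenerate* if it is not injective. The degenerate tuples form a downward closed subset of the semilattice $A^n$. Collapsing them to $0$ gives a semilattice $L_nA$. The group $\mathfrak S_n$ acts on it by automorphisms, and freely away from $0$.

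Given $\bar a$ and a set $J$ of two-element subsets of $\underline n$, let $e_J$ be the composite of the maps $e_{a_ia_j}$ with $\{i,j\}\in J$, where $a_0=0$. Consider the formal sum
$$\nu(\bar a)=\sum_J(-1)^{|J|}\,[e_J\circ\bar a].$$
It is equivariant and natural for homomorphisms of switch algebras. It has two further properties:

- if $\bar a$ is degenerate then $\nu(\bar a)=0$, because some $e_{a_ia_j}$ is the identity and the terms cancel in pairs;
- every term with $J\ne\emptyset$ is degenerate.

Hence $\nu$ gives a natural additive section of $\mathbb Z\langle A^n\rangle\to\mathbb Z\langle L_nA\rangle$. It also gives a natural map on coinvariants for the diagonal action,
$$\bigl(E_n\langle L_nA\rangle\bigr)_{\mathfrak S_n}\to HA,\qquad m\otimes\bar a\mapsto\sum_J(-1)^{|J|}H(e_J\circ\bar a)(m).$$
For non-degenerate tuples, the term $J=\emptyset$ identifies the domain with the sum of the summands of (6) with $|I|=n$. The other terms lie in summands with $|I|<n$. By triangularity, these maps and $H\underline0\to HA$ together give an isomorphism
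$$H\underline0\oplus\bigoplus_{n\ge1}H_nA\cong HA,\qquad H_nA:=\bigl(E_n\langle L_nA\rangle\bigr)_{\mathfrak S_n}.$$
It is natural in $A$ and $H$. For $n=1$ we have $L_1A=A$. The image of $m\otimes a$ is $H(a)(m)$, because $e_{0a}(a)=0$ and the zero map annihilates $E_1$.

Since $\mathfrak S_n$ acts freely on $L_nA\setminus\{0\}$, the norm $u\mapsto\sum_\sigma\sigma u$ identifies $H_nA$ with the invariants of $E_n\langle L_nA\rangle$. Apply the given semilattice operation of $E_n$ pointwise. By Lemma 9, the diagonal action preserves the resulting operation. So $u\mapsto\bigwedge_\sigma\sigma u$ is a retraction onto the invariants, with the stated naturality. Finally, $\nu$ makes $E_n\langle L_nA\rangle$ a retract of $E_n\langle A^n\rangle$. ∎

*Proof of Proposition 13.* We define the extension and then verify its properties.

**The extension.** Let $K$ be an infinite $S$-algebra with at most $|K|$ term operations, and let $0\in K$. Make $K$ a first-order structure in a countable language by choosing:

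- a second constant $1\ne0$, and an abelian group structure with zero $0$;
- a pointed bijection $K^2\to K$, and a well-order with least element $0$;
- for each $n$, a function $\mathrm{ap}_n:K^{1+n}\to K$ such that every $n$-ary term operation is $\mathrm{ap}_n(k,-)$ for some $k\in K$.

The functions $K^n\to K$, for $n\ge0$, that are definable with parameters form an algebraic theory $\mathrm{Def}(K)$, which has $|K|$ operations. The pointed ones form a subtheory $\mathrm{Def}_0(K)$. Both satisfy (R1), since they contain the group operations, the standard switch, the pairing and its two projections.

From now on, let $K$ be the free $S$-algebra on countably infinitely many generators. Then $S\to\mathrm{Def}(K)$ is injective. In case (1) of Theorem 7, put $S^+=\mathrm{Def}(K)$.

In case (2), let $N$ be a non-trivial algebra with a subalgebra $\{0\}$. Let $K'$ be a subalgebra of $N^C$ generated by $|C|$ elements, including the constant function $0$. Then $|K'|=|C|$, and there is a morphism $S\to\mathrm{Def}_0(K')$. Put $S^+=\mathrm{Def}(K)\times\mathrm{Def}_0(K')$, the theory whose operations are pairs of operations, composed componentwise.

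In both cases, $S$ is a submonad of $S^+$ and (R1) holds.

**Reduction to free algebras.** A finitary variety is the free completion of its finitely generated free algebras under sifted colimits [3, Chapter 4]. Natural transformations between functors that preserve sifted colimits may therefore be defined, and compared, on those algebras alone. This applies to $A[\underline m]$, to $C\times A^{(\omega)}$ and to constant functors. If $A$ is free on $\bar x$, then $A[\underline m]$ consists of the operations $f(\bar x,\bar y)$ with $\bar y$ of length $m$. Homomorphisms between free algebras act by substitution for $\bar x$.

**Condition (R2).** List as $t_0,t_1,\dots$ the functions $t(z,\bar y)$ on $K$ that are definable without parameters and satisfy $t(0,\bar y)=0$.

For each definable $f(\bar x,\bar y)$, there is a single index $i$ such that every section $f(\bar k,-)$, for $\bar k$ in $K$, has the form $t_i(z,-)$. Indeed, the pairing packs $1$, the tuple $\bar k$ and the parameters of $f$ into one element $z\ne0$. Let $t_i(z,\bar y)$ be the least value that satisfies the defining formula of $f$ with the unpacked data, or $0$ if there is none or if $z=0$.

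For a definable $p:K^m\to K$, take the lexicographically least pair $(j,z)$ with $p=t_j(z,-)$. The *code* of $p$ is the sequence with entry $z$ in position $j$ and $0$ elsewhere. The zero function has code $0$. Let $w_j(\bar x)$ be the $j$-th entry of the code of $f(\bar x,-)$. Each $w_j$ is definable, $w_j=0$ for $j>i$, and
$$f(\bar x,\bar y)=\bigoplus_j t_j(w_j(\bar x),\bar y).$$
The assignments $f\mapsto(w_j)_j$ and $(w_j)_j\mapsto\bigoplus_jt_j(w_j,\bar y)$ are pointed and commute with substitution for $\bar x$. So for $\mathrm{Def}(K)$, the functor $A[\underline m]$ is a retract of $A^{(\omega)}$.

For $\mathrm{Def}_0(K')$, put $f_0(\bar y)=f(\bar0,\bar y)$. This function is unchanged by pointed substitutions for $\bar x$. It ranges over a pointed set of size at most $|C|$, which is therefore a retract of $C$. Apply the construction above, over $K'$, to $f\ominus f_0$. The section of this function at $\bar0$ is zero, so all $w_j$ are pointed, as are all $t_j$. Thus $f\mapsto(f_0,(w_j)_j)$ makes $A[\underline m]$ a retract of $C\times A^{(\omega)}$. Treating the two components of $S^+$ separately gives (R2) in case (2).

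**Condition (R3).** In case (1), use the constant $1$. In case (2), send a pair $(f,f')\in A[\underline1]$ to $1$ if $f'(\bar0,-)$ is not the zero function, and to $0$ otherwise. ∎

*Proof of Lemma 14.* Call a finitary functor $H$ from pointed sets to abelian groups *small* if $|H\underline0|\le|C|$ and $|H\underline n|\le|V|$ for all $n$. We claim that $A\mapsto HA$ is then codable.

By Lemma 11 and the pairing in (R1), $HA$ is a retract of
$$H\underline0\times\bigoplus_{n\ge1}E_n\langle A^n\rangle\ \cong\ H\underline0\times\Bigl(\bigoplus_{n\ge1}E_n\Bigr)\langle A\rangle.$$
By cardinality, $H\underline0$ and $\bigoplus_nE_n$ are retracts of the pointed sets $C$ and $V$ respectively. Lemma 9 now proves the claim.

**(1)** The functor $T$ is small. For the retraction of $\eta$, project onto $V\langle A\rangle$ in (1). Then apply pointwise a pointed map $V\to\mathbb Z$ with $v\mapsto1$, and evaluate $\mathbb Z\langle A\rangle\to(A,\oplus)$. This sends $\eta(a)$ to $a$.

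**(2)** $\mathbb Z\langle F\rangle$ is a retract of $\mathbb Z\langle Z\rangle$. The formula $ZP=C\times V\langle P\rangle$ makes sense for every pointed set $P$. The functor $P\mapsto\mathbb Z\langle ZP\rangle$ is small, because $C$ is trivial or infinite and $|C|\le|V|$.

**(3)** It suffices to treat $B[Z]$. Give $C$ the standard switch, and $V\langle A\rangle$ the pointwise standard switch of $V$. Then $ZA$ is a switch algebra, naturally in $A$.

Apply Lemma 11 to this switch algebra and to the finitary functor $H=B[-]$. The cross-effect $E_n\subseteq B[\underline n]$ is closed under the meet given by the switch of $S$. This meet is equivariant, and it is preserved by homomorphisms in the argument $B$. So $B[Z]$ is a retract of
$$B\oplus\bigoplus_{n\ge1}E_n\langle Z^n\rangle.$$

Now $E_n$ is a natural direct summand of $B[\underline n]$, namely the image of $\prod_i(1-H(z_i))$. By (R2) and codability of $B$, it is therefore a retract of $G:=C\times Z^{(\omega)}$. By Lemma 9, $B[Z]$ is a retract of
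$$Z\oplus\bigoplus_{n\ge1}G\langle Z^n\rangle.$$
This is a small functor of the pointed set $A$, for the same reason as in (2).

**(4)** It suffices to treat $F=Z$. Write $y=\gamma(1)\in A[\underline1]$. There is a natural map $\omega:A[\underline1]\times Z\to Z$ with
$$\omega(y,z)=z,\qquad\omega(0,z)=\omega(p,0)=0.$$
Under the first alternative of (R3), put $\omega(p,z)=Z(e_{p(1),1})(z)$, where $p(1)\in A$ is the value of $p$ at the constant $1$. Here $\omega(0,z)=0$ because $e_{01}$ is the zero map and $C=0$. Under the second alternative, let $\omega(p,z)$ be $z$ or $0$ according as $p$ is sent to $1$ or $0$.

Consider the composite
$$A[Z]\to E_1\langle Z\rangle\to\bigl(\mathbb Z\langle A[\underline1]\rangle\bigr)\langle Z\rangle\to Z.$$
The first map is the projection of Lemma 11 for $H=A[-]$. The second applies $p\mapsto[p]$ pointwise. The third is the additive map $[p]\otimes z\mapsto\omega(p,z)$. They act by $\gamma(z)\mapsto y\otimes z\mapsto[y]\otimes z\mapsto z$. ∎

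*Proof of Lemma 15.* We first solve the problem for an infinite abelian group $G$ with an element $v$. Here $G$ takes the place of both $TA$ and $ZA$, and the elements $0$ and $v$ take the place of the $\eta(a)$.

For $n\ge1$ and $x,z\in G$, choose $d_{n,x,z}\in G$ so that the finite sets
$$I_{n,x,z}=\{d_{n,x,z}+kv\mid -n\le k\le1\}$$
are pairwise disjoint and avoid $0$ and $v$. This can be done by a recursion of length $|G|$, since fewer than $|G|$ candidates are excluded at each step. Put
$$G_n=G\setminus\{d_{m,x,z}+kv\mid m\ge n,\ \ x,z\in G,\ \ n-m-1\le k\le1\}.$$

These sets increase and contain $0$ and $v$. Their union is $G$, because $I_{m,x,z}\subseteq G_{m+1}$. Moreover $G_n+v\subseteq G_{n+1}$: if $u+v=d_{m,x,z}+kv$ with $m>n$ and $n-m\le k\le1$, then $u=d_{m,x,z}+(k-1)v\notin G_n$. Define:

- $\mathsf{put}_n(x,0)=x$, and $\mathsf{put}_n(x,z)=d_{n,x,z}$ for $z\ne0$;
- $\mathsf{get}_n(d_{n,x,z})=\mathsf{get}_n(d_{n,x,z}+v)=z$, and $\mathsf{get}_n=0$ elsewhere;
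- $\mathsf{clr}_n(x)=\mathsf{clr}_n(d_{n,x,z})=x$ for $x\in G_n$, and $\mathsf{clr}_n=0$ elsewhere.

These maps are well defined and pointed. An element $u\in G_n$ is not of the form $d_{n,x,z}+kv$ with $|k|\le1$, so $\mathsf{get}_n(u)=\mathsf{get}_n(u+v)=0$. The four required properties follow.

Apply this construction to $(V,v)$, and to $(C,0)$ if $C$ is infinite. If $C=0$, use the trivial maps on $C$. In the decomposition (1), put
$$X_nA=C_n\times V_n\langle A\rangle\times T'A.$$
Define the three maps directly on $C$ and pointwise on $V\langle A\rangle$. The maps $\mathsf{put}_n$ and $\mathsf{clr}_n$ leave the component in $T'A$ unchanged, and $\mathsf{get}_n$ ignores it. All three are natural by Lemma 9.

The element $v\otimes a$ takes only the values $0$ and $v$, so $\eta(a)\in X_1A$ and the four properties hold pointwise. Every element of $V\langle A\rangle$ takes finitely many values, so the $X_nA$ exhaust $TA$. ∎
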